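\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Hh}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\Ray}{\mathcal R}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\DeclareMathOperator{\Ent}{Ent}

\title{Barycenters, Poincar\'e inequalities, and configurations of rays in Mabuchi geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that at the Mabuchi barycenter of finitely many K\"ahler potentials, the velocities of the geodesics pointing to them have weighted sum zero. It follows that the finite energy spaces satisfy the Poincar\'e inequalities of $L^p$ with the same constants, although for $p\ge2$ they do not embed coarsely into Hilbert space. We also prove a geodesic stability theorem for weighted configurations of rays.
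\end{abstract}

\section{Introduction}

This paper concerns the extent to which the space of K\"ahler metrics behaves like a flat $L^p$ space. The main tool is a first variation formula for the Mabuchi distance that remains valid at singular potentials.

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$, and let $\Hh$ be its space of K\"ahler potentials. The completion of $\Hh$ for the $L^p$ Mabuchi metric $d_p$, $p\geq1$, is the finite energy space $\E^p$ \cite{Da15}. Darvas--Lu \cite{DL20} proved that these spaces satisfy the three point inequalities of Clarkson and Ball--Carlen--Lieb, and used them to study the space of geodesic rays and Donaldson's geodesic stability conjecture.

The stability side of that work has since been carried much further, up to the uniform Yau--Tian--Donaldson correspondence \cite{BJ25,DZ25,Tr26a,Tr26b}. We give no new existence theorem for constant scalar curvature K\"ahler metrics, and our results fall short of these theorems in reach. They concern the metric side, where we pass from three points to arbitrary finite configurations, on every compact K\"ahler manifold and for every $p\ge1$.

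\paragraph{The logarithm map.} Let $\mu_u$ be the Monge--Amp\`ere measure of $u$, normalized to have mass one, and let $\F\subset\E^2$ be the set of potentials of finite entropy. If $[0,1]\ni t\mapsto u_t$ is the finite energy geodesic from $u$ to $v$, we put
$$\log_u v:=\lim_{t\to0^+}\frac{u_t-u}{t}.$$
The \emph{spectral measure} $\sigma(u,v)$ of $u,v\in\E^1$ is the probability measure on $\R$ determined by
\begin{equation}\label{eq:sigma}
\int_\R|x-c|\,d\sigma(u,v)=d_1(u,v-c),\qquad c\in\R .
\end{equation}
Its $p$-th absolute moment is $d_p(u,v)^p$ when $u,v\in\E^p$ (Lemma \ref{lem:sigma}).

\begin{theorem}\label{thm:log}
Let $u,v,w\in\F$, and let $t\mapsto u_t$ be the geodesic from $u$ to $v$.\\
(i) The law of $\log_uv$ with respect to $\mu_u$ is $\sigma(u,v)$.\\
(ii) $\int_X\chi(\log_uv-\log_uw)\,d\mu_u\le\int_\R\chi\,d\sigma(w,v)$ for every convex $\chi:\R\to\R$.\\
(iii) $\frac{d}{dt}\big|_{t=0^+}d_2(u_t,w)^2=-2\int_X\log_uv\,\log_uw\,d\mu_u$.\\
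In particular, the tangent cone of $(\E^2,d_2)$ at $u$ embeds isometrically into $L^2(\mu_u)$.
\end{theorem}

The new part is (iii). In a general CAT(0) space, a map with properties like (i) and (ii) yields only the inequality ``$\geq$'', as one sees at the vertex of a tripod. The opposite inequality is the one needed below.

\paragraph{Barycenters and Poincar\'e inequalities.} Fix weights $\lambda_1,\dots,\lambda_m\ge0$ with sum one. The barycenter of $u_1,\dots,u_m\in\E^2$ is the minimizer of $\sum_i\lambda_id_2(\cdot,u_i)^2$. We will see that this operation extends continuously to $\E^1$ and preserves every $\E^p$.

\begin{theorem}\label{thm:bar}
Let $u_1,\dots,u_m\in\E^1$ have barycenter $b$.\\
(i) If all $u_i$ belong to $\F$, then $b$ is the unique element of $\F$ that satisfies
\begin{equation}\label{eq:balance}
\sum_i\lambda_i\log_bu_i=0\qquad\mu_b\text{-almost everywhere.}
\end{equation}
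(ii) In general, there is a probability measure $\nu$ on the hyperplane $\{x\in\R^m:\sum_i\lambda_ix_i=0\}$ such that $x_i$ has law $\sigma(b,u_i)$, and
$$\int\chi(x_i-x_j)\,d\nu\le\int_\R\chi\,d\sigma(u_j,u_i)\qquad\text{for all $i,j$ and all convex }\chi:\R\to\R.$$
\end{theorem}

Thus every finite subset of $\E^p$ has a flat model in $L^p(\nu)$. The barycenter goes to the linear average, distances to the barycenter are preserved, and no other distance increases. The inequalities of \cite[Theorem 1.1]{DL20} correspond to $m=3$ and $\lambda_3=0$. For general $m$ we obtain the following transfer principle, where $(\Ray^p,d_p^c)$ is the space of rays in $\E^p$ issuing from $0$, with its chordal metric.

\begin{corollary}\label{cor:poincare}
Let $p\ge1$ and $a_{ij}\ge0$. The following are equivalent:\\
(i) $\sum_i\lambda_i|x_i-\sum_j\lambda_jx_j|^p\le\sum_{i,j}a_{ij}|x_i-x_j|^p$ for all $x\in\R^m$.\\
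(ii) $\sum_i\lambda_id_p(u_i,b)^p\le\sum_{i,j}a_{ij}d_p(u_i,u_j)^p$ for all $u_1,\dots,u_m\in\E^p$ with barycenter $b$.\\
Moreover, no sequence of bounded degree expander graphs embeds coarsely, with uniform moduli, into $(\E^p,d_p)$ or $(\Ray^p,d_p^c)$.
\end{corollary}

Recall that a map $\Psi$ of metric spaces is a \emph{coarse embedding} if $\alpha(d(u,v))\le d(\Psi u,\Psi v)\le\beta(d(u,v))$ for nondecreasing functions $\alpha,\beta$ with $\alpha(t)\to\infty$. The flat models above depend on the configuration. For Mabuchi's metric they cannot be replaced by a single one, even in this weak sense:

\begin{theorem}\label{thm:coarse}
For $p\ge2$, the space $(\Hh,d_p)$ has no coarse embedding into a Hilbert space.
\end{theorem}

We do not know whether this holds for $1\le p<2$.

\paragraph{Geodesic stability for configurations of rays.} For $\ell,r\in\Ray^2$ we write $|\ell|:=d_2(0,\ell_1)$ and
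$$\langle\ell,r\rangle:=\tfrac12\big(|\ell|^2+|r|^2-d_2^c(\ell,r)^2\big).$$
Given $u\in\F$, let $\ell^u$ be the ray from $u$ parallel to $\ell$, and let $\dot\ell(u):=\log_u\ell^u_1$ be its initial velocity. When the points $u_i$ are sent to infinity along rays $\ell^i$, equation \eqref{eq:balance} becomes $\sum_i\lambda_i\dot\ell^i(u)=0$. This equation may be obstructed, and the obstruction is measured exactly by rays, as in Donaldson's lower bound for the Calabi functional \cite{Do05}:

\begin{theorem}\label{thm:stab}
Suppose that $\ell^1,\dots,\ell^m\in\Ray^2$ have finite radial K-energy. Then
$$\inf_{u\in\F}\Big\|\sum_i\lambda_i\dot\ell^i(u)\Big\|_{L^2(\mu_u)}=\max_{r\in\Ray^2,\ |r|\le1}\ \sum_i\lambda_i\langle\ell^i,r\rangle .$$
\end{theorem}

We call the configuration \emph{semistable} if the right hand side vanishes. The theorem says that this happens exactly when the equation has approximate solutions.

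\paragraph{Connections with the literature.} For $u\in\Hh$, Theorem \ref{thm:log}(ii) follows at once from \cite[Theorem 3.1]{DL20}, our starting point. The first variation formula for smooth data is due to Chen \cite{Ch00}. Spectral measures go back to Berndtsson \cite{Bn09}. The fact that the initial velocity at a potential of finite entropy computes the distance is due to Di Nezza--Lu \cite{DNL22}; we reprove Theorem \ref{thm:log}(i) in the form we need. Darvas asks in \cite{Da26} whether geodesics are determined by their initial velocity. Theorem \ref{thm:log} shows only that two geodesics from $u\in\F$ to points of $\F$, with the same initial velocity, meet at angle zero.

Taking logarithms at the barycenter to prove spectral gaps is an idea of Wang \cite{Wa98} and Izeki--Nayatani \cite{IN05}. Nonpositive curvature alone is not enough, since CAT(0) spaces can contain expanders \cite{Ko12}. For integral classes, quantization \cite{DLR20} relates $\E^p$ to spaces of Hermitian norms, whose flat models lie in Schatten classes. The model in Theorem \ref{thm:bar} is commutative, which is a real restriction (see Corollary \ref{cor:mix}).

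The proof of Theorem \ref{thm:coarse} uses the Markov convexity inequality of Lee--Naor--Peres \cite{LNP09}. Spaces that contain no expanders and do not embed coarsely into Hilbert space were constructed by Arzhantseva--Tessera \cite{AT15}. Theorem \ref{thm:stab} is modeled on the theory of weighted flags \cite{To94,KLM09}; for the analogous duality for the K-energy, see \cite{Xi21}.

\paragraph{Organization of the paper.} Section 2 collects the facts we use. Theorem \ref{thm:log} is proved in Section 3, and Theorem \ref{thm:bar} and Corollary \ref{cor:poincare} in Section 4. Section 5 proves Theorem \ref{thm:coarse} and is independent of Sections 3 and 4. Section 6 treats configurations of rays.

\section{Preliminaries}

\subsection{Finite energy spaces, entropy, and rays}

By a geodesic we always mean a finite energy geodesic. The following facts are from \cite{Da15}. The space $\Hh$ is dense in the complete space $(\E^p,d_p)$, and $d_q\le d_p$ for $q\le p$. Geodesics have constant $d_p$-speed. They are decreasing limits of geodesics with endpoints in $\Hh$, so $t\mapsto u_t(x)$ is convex on $[0,1]$. We have
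\begin{equation}\label{eq:dist}
d_p(u,v)^p=\int_X|\log_uv|^p\,d\mu_u,\qquad u,v\in\Hh,
\end{equation}
\begin{equation}\label{eq:double}
C^{-1}d_p(u,v)^p\le\int_X|u-v|^p\,(d\mu_u+d\mu_v)\le C\,d_p(u,v)^p,\qquad u,v\in\E^p,
\end{equation}
with $C=C(n,p)$. If $u_k\to u$ in $d_1$, then $u_k\to u$ in $L^1(\mu_0)$ and $\mu_{u_k}\to\mu_u$ weakly. The Monge--Amp\`ere energy $I$ is $d_1$-continuous and affine along geodesics. It satisfies $I(v)-I(u)\ge\int_X(v-u)\,d\mu_v$, and $d_1(u,v)=I(v)-I(u)$ if $u\le v$.

The space $(\E^2,d_2)$ is CAT(0) \cite{Da17}. For every $p\ge1$, any two geodesics satisfy
\begin{equation}\label{eq:conv}
d_p(u_t,v_t)\le(1-t)\,d_p(u_0,v_0)+t\,d_p(u_1,v_1)
\end{equation}
by \cite[Theorem 1.5]{CC18}. By \cite[Theorem 3.1]{DL20},
\begin{equation}\label{eq:spread}
\|\log_uv-\log_uw\|_{L^p(\mu_u)}\le d_p(v,w),\qquad u,v,w\in\Hh.
\end{equation}

The entropy is $\Ent(u)=\int_Xf\log f\,d\mu_0$ if $\mu_u=f\mu_0$, and $+\infty$ otherwise. Let $\K$ be the K-energy, with $\K(0)=0$. We use the following results of \cite{BDL17}, which rest on \cite{BB17}.
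\begin{itemize}
\item $\K$ is $d_1$-lower semicontinuous and convex along geodesics, and $\K-\Ent$ is finite and $d_1$-continuous on $\E^1$.
\item Every $u\in\F$ is a $d_2$-limit of $u_k\in\Hh$ with $\Ent(u_k)\to\Ent(u)$.
\item A $d_1$-bounded set on which $\K$ is bounded above is relatively $d_1$-compact.
\end{itemize}
In particular, a geodesic with endpoints in $\F$ stays in $\F$, and the entropy is bounded along it.

For rays $\ell,r\in\Ray^p$, the quotient $d_p(\ell_t,r_t)/t$ increases to $d_p^c(\ell,r)$, and $\K(\ell_t)/t$ increases to the radial K-energy $\K\{\ell\}$. For $u\in\E^p$ there is a unique ray $\ell^u$ from $u$ with $d_p(\ell^u_t,\ell_t)\le d_p(u,0)$ for all $t$ \cite[Proposition 4.1]{DL20}.

\begin{lemma}\label{lem:ui}
Suppose that $u_k\to u$ in $d_1$ and $\sup_k\Ent(u_k)<\infty$. If $h_k$ are uniformly bounded Borel functions converging to $h$ in $\mu_0$-measure, then
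$$\int_X|h_k-h|\,d\mu_{u_k}\to0,\qquad\int_Xh_k\,d\mu_{u_k}\to\int_Xh\,d\mu_u.$$
\end{lemma}

\begin{proof}
The densities $\mu_{u_k}/\mu_0$ are uniformly integrable, which gives the first limit. By the Dunford--Pettis theorem they converge weakly in $L^1(\mu_0)$ to the density of $\mu_u$. This gives the second.
\end{proof}

\subsection{Spectral measures}

We write $W_p$ for the Wasserstein distance between probability measures on $\R$.

\begin{lemma}\label{lem:sigma}
For $u,v\in\E^1$ there is a unique probability measure $\sigma(u,v)$ satisfying \eqref{eq:sigma}. Its mean is $I(v)-I(u)$, and for $u,v\in\Hh$ it is the law of $\log_uv$ with respect to $\mu_u$. For potentials in $\E^p$ we have
$$\int_\R|x|^p\,d\sigma(u,v)=d_p(u,v)^p,\qquad W_p\big(\sigma(u,v),\sigma(u',v')\big)\le d_p(u,u')+d_p(v,v').$$
Consequently $d_p$ is lower semicontinuous on $\E^p\times\E^p$ with respect to $d_1$.
\end{lemma}

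\begin{proof}
Uniqueness holds because the second derivative of the left hand side of \eqref{eq:sigma} in $c$ is $2\sigma$. Let $u,v\in\Hh$. Since $\log_u(v-c)=\log_uv-c$, formula \eqref{eq:dist} shows that the law of $\log_uv$ satisfies \eqref{eq:sigma} and has the stated moments. Taking $c$ very negative identifies its mean.

Since $d_1(u,v-c)=d_1(v,u+c)$, the measure $\sigma(v,u)$ is the reflection of $\sigma(u,v)$. Hence \eqref{eq:spread}, applied in each variable in turn, gives the $W_p$ estimate on $\Hh$. All assertions now extend by density, and the last one follows from Fatou's lemma.
\end{proof}

We will also use a standard fact on the convex order. Suppose two probability measures with finite first moment satisfy $\int|x-c|\,d\alpha\le\int|x-c|\,d\beta$ for all $c\in\R$. Then they have the same mean, and $\int\chi\,d\alpha\le\int\chi\,d\beta$ for every convex $\chi:\R\to\R$.

\section{The logarithm map at potentials of finite entropy}

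For the geodesic $u_t$ from $u$ to $v$, put $q_t:=(u_t-u)/t$. On $\{u>-\infty\}$ these functions decrease to $\log_uv\in[-\infty,\infty)$ as $t\searrow0$. So the logarithm can only jump upwards in a limit. We will exclude such jumps by controlling its mean.

\begin{lemma}\label{lem:mean}
If $u,v\in\F$, then $\log_uv\in L^2(\mu_u)$ and $\int_X\log_uv\,d\mu_u\le I(v)-I(u)$.
\end{lemma}

\begin{proof}
By the properties of $I$ and by \eqref{eq:double},
$$\int_Xq_t\,d\mu_{u_t}\le\frac{I(u_t)-I(u)}t=I(v)-I(u),\qquad\int_Xq_t^2\,d\mu_{u_t}\le C\,d_2(u,v)^2=:C'.$$
The entropy of $u_t$ is bounded. Hence Lemma \ref{lem:ui} gives
$$\int_X\theta(q_t)\,d\mu_{u_t}\to\int_X\theta(\log_uv)\,d\mu_u\qquad\text{as }t\to0,$$
for every bounded continuous $\theta$ on $[-\infty,\infty)$. The choice $\theta(x)=\min(x^2,M)$, with $M\to\infty$, shows that $\int_X(\log_uv)^2d\mu_u\le C'$. Now let $\theta$ be truncation at $\pm M$. Replacing $q_t$ by $\theta(q_t)$, or $\log_uv$ by $\theta(\log_uv)$, changes the corresponding integral by at most $C'/M$. Letting $t\to0$ and then $M\to\infty$ gives the result.
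\end{proof}

The next result is the main technical step of the paper.

\begin{proposition}\label{prop:stable}
(i) For $u,v\in\F$, the law of $\log_uv$ with respect to $\mu_u$ is $\sigma(u,v)$.\\
(ii) Suppose that $u_k\to u$ and $v^i_k\to v^i$ in $d_2$ for $1\le i\le m$, that all these potentials lie in $\F$, and that $\sup_k\Ent(u_k)<\infty$. Then the joint law of $(\log_{u_k}v_k^i)_i$ with respect to $\mu_{u_k}$ converges weakly to the joint law of $(\log_uv^i)_i$ with respect to $\mu_u$. All second moments converge as well.
\end{proposition}

\begin{proof}
Let $u_k\to u$ and $v_k\to v$ be as in (ii). Write $\tau_k:=\log_{u_k}v_k$ and $\tau:=\log_uv$. Assume for the moment that
\begin{equation}\label{eq:assume}
\tau_k\text{ has law }\sigma(u_k,v_k)\text{ with respect to }\mu_{u_k}.
\end{equation}
Let $q^k_t$ be the difference quotients of the geodesic from $u_k$ to $v_k$. For fixed $t$, \eqref{eq:conv} implies that $q^k_t\to q_t$ in $L^1(\mu_0)$. Let $\theta$ be bounded, continuous and nondecreasing. Since $\tau_k\le q^k_t$, Lemmas \ref{lem:ui} and \ref{lem:sigma} give
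$$\int_\R\theta\,d\sigma(u,v)=\lim_k\int_X\theta(\tau_k)\,d\mu_{u_k}\le\lim_k\int_X\theta(q^k_t)\,d\mu_{u_k}=\int_X\theta(q_t)\,d\mu_u.$$
Letting $t\to0$, we see that the law of $\tau$ stochastically dominates $\sigma(u,v)$. By Lemma \ref{lem:mean}, its mean is at most the mean of $\sigma(u,v)$. So the two measures are equal.

Any $u,v\in\F$ can be approximated in this way by $u_k,v_k\in\Hh$, for which \eqref{eq:assume} holds. This proves (i), and shows that \eqref{eq:assume} always holds.

For (ii), take $\theta=\arctan$, with $\theta(-\infty)=-\pi/2$. We have
$$\big(\theta(\tau_k)-\theta(\tau)\big)_+\le|\theta(q^k_t)-\theta(q_t)|+\big(\theta(q_t)-\theta(\tau)\big).$$
Integrate against $\mu_{u_k}$, and let $k\to\infty$ and then $t\to0$. By Lemma \ref{lem:ui}, the integral of the left hand side tends to zero. By (i) and the same lemma, $\int_X(\theta(\tau_k)-\theta(\tau))\,d\mu_{u_k}\to0$. Together these give
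$$\int_X|\theta(\tau_k)-\theta(\tau)|\,d\mu_{u_k}\to0.$$
Apply this to each $v^i$. For every continuous function $G$ on $[-\pi/2,\pi/2]^m$, uniform continuity and Lemma \ref{lem:ui} then yield
$$\int_XG\big(\theta(\tau^1_k),\dots,\theta(\tau^m_k)\big)\,d\mu_{u_k}\to\int_XG\big(\theta(\tau^1),\dots,\theta(\tau^m)\big)\,d\mu_u.$$
The $\tau^i$ are finite $\mu_u$-almost everywhere, so the joint laws converge weakly on $\R^m$. The marginals converge in $W_2$ by Lemma \ref{lem:sigma}. Hence $|x|^2$ is uniformly integrable, and the second moments converge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Part (i) is Proposition \ref{prop:stable}(i). For $u,v,w\in\Hh$ and $c\in\R$, we apply \eqref{eq:spread} with $p=1$ to $v-c$ and $w$:
$$\int_X|\log_uv-\log_uw-c|\,d\mu_u\le d_1(w,v-c)=\int_\R|x-c|\,d\sigma(w,v).$$
This extends to $\F$ by approximation with converging entropy, Proposition \ref{prop:stable}(ii) and Fatou's lemma. Part (ii) follows.

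To prove (iii), put $a(z):=\int_X\log_zv\,\log_zw\,d\mu_z$ for $z\in\F$. Since $\log_uu_t=t\log_uv$, parts (i) and (ii) give
$$d_2(u_t,w)^2\ge\|t\log_uv-\log_uw\|^2_{L^2(\mu_u)}\ge d_2(u,w)^2-2t\,a(u).$$
For the opposite bound we move the base point to $u_t\in\F$. The left and right derivatives of the geodesic at time $t$ are $-t^{-1}\log_{u_t}u$ and $(1-t)^{-1}\log_{u_t}v$. The first is at most the second, by convexity. By (i), both have mean $I(v)-I(u)$ with respect to $\mu_{u_t}$. So they agree $\mu_{u_t}$-almost everywhere, and
$$d_2(u,w)^2\ge\|\log_{u_t}u-\log_{u_t}w\|^2_{L^2(\mu_{u_t})}\ge d_2(u_t,w)^2+\frac{2t}{1-t}\,a(u_t).$$
By Proposition \ref{prop:stable}(ii), $a(u_t)\to a(u)$ as $t\to0$. This proves (iii).

Finally, we compare (iii) with the first variation formula of CAT(0) spaces \cite[Corollary II.3.6]{BH99}. It follows that the Alexandrov angle at $u$ between $v,w\in\F\setminus\{u\}$ equals the angle between $\log_uv$ and $\log_uw$ in $L^2(\mu_u)$. As $\F$ is dense in $\E^2$, the directions of such geodesics are dense in the space of directions at $u$. The embedding of the tangent cone follows.
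\end{proof}

\section{Barycenters and Poincar\'e inequalities}

We recall two facts about complete CAT(0) spaces from \cite[Section 4]{St03}. First, the barycenter $b$ of $u_1,\dots,u_m\in\E^2$ exists, is unique, and satisfies
\begin{equation}\label{eq:var}
\sum_i\lambda_id_2(v,u_i)^2\ge\sum_i\lambda_id_2(b,u_i)^2+d_2(v,b)^2,\qquad v\in\E^2.
\end{equation}
Second, choose independent indices $i_1,i_2,\dots$ with law $\lambda$. Put $s_1:=u_{i_1}$, and let $s_{N+1}$ be the point at time $1/(N+1)$ on the geodesic from $s_N$ to $u_{i_{N+1}}$. Then $s_N\to b$ in $d_2$ almost surely.

\begin{lemma}\label{lem:bar}
For $u_1,\dots,u_m\in\E^2$ we have $\K(b)\le\sum_i\lambda_i\K(u_i)$. The barycenter extends to a continuous map $(\E^1)^m\to\E^1$. For every $p\ge1$ this map sends $(\E^p)^m$ to $\E^p$, and
\begin{equation}\label{eq:lip}
d_p(b,b')\le\sum_i\lambda_id_p(u_i,u'_i).
\end{equation}
\end{lemma}

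\begin{proof}
By convexity and induction, $\K(s_N)\le\frac1N\sum_{k\le N}\K(u_{i_k})$. Lower semicontinuity and the classical law of large numbers give the first assertion.

Now use the same indices for two configurations in $\Hh$. The $s_N$ and $s'_N$ are uniformly bounded by the comparison principle, so $b$ and $b'$ are bounded. By \eqref{eq:conv},
$$d_p(s_N,s'_N)\le\frac1N\sum_{k\le N}d_p(u_{i_k},u'_{i_k}).$$
The semicontinuity in Lemma \ref{lem:sigma} gives \eqref{eq:lip} for these configurations, and the map extends to $(\E^p)^m$ by density. The extensions for different $p$ agree because $d_1\le d_p$. For $p=2$ the same argument applies directly on $\E^2$, so there the extension is the original barycenter.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bar}]
Suppose that all $u_i$ lie in $\F$. Then $b\in\F$ by Lemma \ref{lem:bar}. Put $g:=\sum_i\lambda_i\log_bu_i$. Differentiate $\sum_i\lambda_id_2(\cdot,u_i)^2$ at its minimum $b$, along the geodesic from $b$ to $u_j$. Theorem \ref{thm:log}(iii) gives
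$$\int_Xg\,\log_bu_j\,d\mu_b\le0.$$
Multiplying by $\lambda_j$ and summing, we get $\int_Xg^2\,d\mu_b\le0$. This is \eqref{eq:balance}.

Conversely, suppose that $u\in\F$ satisfies $\sum_i\lambda_i\log_uu_i=0$. Then
$$\sum_i\lambda_id_2(b,u_i)^2\ge\sum_i\lambda_i\|\log_ub-\log_uu_i\|^2_{L^2(\mu_u)}=d_2(u,b)^2+\sum_i\lambda_id_2(u,u_i)^2.$$
Since $b$ is a minimizer, $u=b$. This proves (i).

For (ii), choose $u^k_i\in\Hh$ converging to $u_i$ in $d_1$. Their barycenters $b_k\in\F$ converge to $b$ in $d_1$. Let $\nu_k$ be the joint law of $(\log_{b_k}u^k_i)_i$ with respect to $\mu_{b_k}$. It lies on the required hyperplane, by (i). Its marginals $\sigma(b_k,u^k_i)$ converge to $\sigma(b,u_i)$, so a subsequence of $\nu_k$ has a weak limit $\nu$ with these marginals. By Theorem \ref{thm:log}(ii) and Fatou's lemma,
$$\int|x_i-x_j-c|\,d\nu\le\lim_kd_1(u^k_j,u^k_i-c)=\int_\R|x-c|\,d\sigma(u_j,u_i),\qquad c\in\R.$$
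The inequality for all convex $\chi$ follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:poincare}]
Integrating (i) against $\nu$ gives (ii). Applying (ii) to constant potentials gives (i).

Next, (ii) and the triangle inequality imply
\begin{equation}\label{eq:pair}
\sum_{i,j}\lambda_i\lambda_j\,d_p(u_i,u_j)^p\le2^p\sum_{i,j}a_{ij}\,d_p(u_i,u_j)^p.
\end{equation}
Taking $u_i=\ell^i_t$, dividing by $t^p$ and letting $t\to\infty$, we see that \eqref{eq:pair} also holds in $(\Ray^p,d_p^c)$.

For a sequence of bounded degree expanders, (i) holds with $\lambda_i=1/m$, $a_{ij}=C/m$ on edges and $a_{ij}=0$ otherwise, where $C$ is independent of the graph \cite{Ma97}. If the images of edges have uniformly bounded length, then \eqref{eq:pair} bounds the average distance between the images of two vertices. But the graph distance between two random vertices tends to infinity in probability. So the maps cannot be coarse embeddings with uniform moduli.
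\end{proof}

\section{Trees and coarse embeddings}

Let $T_N$ be the tree of words of length at most $N$ in the letters $0,1$, with graph metric $\rho$. We write $|a|$ for the length of a word. On the product $T_N^M$ we use the metric
$$D(a,b):=\Big(\frac1M\sum_{i=1}^M\rho(a^i,b^i)^p\Big)^{1/p}.$$

\begin{proposition}\label{prop:trees}
Let $p\geq1$. There is $C=C(X,\omega,p)$ such that for all $N,M$ there is a map $\Phi:T_N^M\to\E^p$ with $C^{-1}D(a,b)\le d_p(\Phi a,\Phi b)\le C\,D(a,b)$.
\end{proposition}

\begin{proof}
We first build a model on $\mathbb C^n$. Fix $\Lambda\ge4$. For a word $a=a_1\dots a_k$, put
$$z_a:=\Big(\sum_{j\le k}a_j\Lambda^{1-2j},0,\dots,0\Big),\qquad h_a(z):=\log\max\big(|z-z_a|,\Lambda^{-2k}\big).$$
Then $|z_a|<1/3$. The Monge--Amp\`ere measure of $h_a$ lies on the sphere $S_a:=\{|z-z_a|=\Lambda^{-2k}\}$, and its mass is a dimensional constant. If $a'$ is a child of $a$, then $|z_a-z_{a'}|\le\Lambda^{-2k-1}$, so $\Lambda^{-2}\le e^{h_{a'}-h_a}\le2$. Therefore
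\begin{equation}\label{eq:up}
|h_a-h_b|\le2\rho(a,b)\log\Lambda\qquad\text{on }\mathbb C^n.
\end{equation}

Suppose that $a\ne b$ and $|b|\le|a|=k$. Let $j<k$ be the length of their common prefix, so $\rho(a,b)\le2(k-j)$. If $|b|=j$, then $h_b\ge-2j\log\Lambda$. If $|b|>j$, then for $z\in S_a$,
$$|z-z_b|\ge\Lambda^{-2j-1}\Big(1-\frac1{\Lambda^2-1}-\frac1\Lambda\Big)\ge\Lambda^{-2j-3/2}.$$
In both cases,
\begin{equation}\label{eq:low}
h_b-h_a\ge\big(2(k-j)-\tfrac32\big)\log\Lambda\ge\tfrac14\rho(a,b)\log\Lambda\qquad\text{on }S_a.
\end{equation}
Define $H_a:=h_a$ for $|z|\le2$, and $H_a:=\max(h_a,|z|^2-5)$ for $|z|\ge2$. This function is continuous and plurisubharmonic, since $h_a>|z|^2-5$ near $\{|z|=2\}$. The function $G_a:=H_a-|z|^2+5$ vanishes for $|z|\ge3$. Moreover $|G_a-G_b|\le|h_a-h_b|$, with equality for $|z|\le2$.

Now fix a relatively compact coordinate ball in $X$ on which $\omega\ge\kappa\,i\partial\bar\partial|z|^2$, with $\kappa>0$. For small $r$, it contains $M$ families $Z_1,\dots,Z_M$ of $J$ points each, such that all the balls $B(x,4r)$ around these points are disjoint and contained in it, and $MJr^{2n}$ is comparable to $1$. Take $r$ so small that $\Lambda:=e^{1/r^2}\ge4$, and put
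$$\Phi a:=\kappa r^2\sum_{i=1}^M\sum_{x\in Z_i}G_{a^i}\Big(\frac{z-x}r\Big),$$
extended by zero. On $B(x,4r)$, with $x\in Z_i$, we have
$$\omega+i\partial\bar\partial\,\Phi a\ \ge\ \kappa r^2\,i\partial\bar\partial\big[H_{a^i}((z-x)/r)\big]\ \ge\ 0.$$
So $\Phi a$ is a continuous $\omega$-plurisubharmonic function, and $\mu_{\Phi a}$ gives mass at least $cr^{2n}$ to the sphere $x+rS_{a^i}$. By Stokes' theorem, it gives mass at most $Cr^{2n}$ to $B(x,4r)$. Since $r^2\log\Lambda=1$, estimates \eqref{eq:up} and \eqref{eq:low} show that
$$\int_X|\Phi a-\Phi b|^p\,(d\mu_{\Phi a}+d\mu_{\Phi b})\quad\text{is comparable to}\quad Jr^{2n}\sum_i\rho(a^i,b^i)^p.$$
We conclude by \eqref{eq:double}.
\end{proof}

Give $T_N$ the probability measure $\pi(a)=2^{-|a|}/(N+1)$. Let $P$ be the Markov operator that moves to the parent with probability $1/2$ and to each child with probability $1/4$, staying put when the chosen vertex does not exist. Let $P_k$ resample the last $2^k$ letters of a word of length at least $2^k$, and fix shorter words. These operators are self-adjoint on $L^2(\pi)$, and $P_k$ is a projection. The next lemma is a case of Markov convexity \cite{LNP09}; we include the short proof.

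\begin{lemma}\label{lem:markov}
As quadratic forms on Hilbert space valued functions, $\sum_{k\ge0}4^{-k}(1-P_k)\le16\,(1-P)$.
\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_N$ be independent uniform letters, and put $y_t:=f(\xi_1\dots\xi_t)$. Extend this by $y_t:=y_0$ for $t<0$ and $y_t:=y_N$ for $t>N$. Put $Q_k:=4^{-k}\sum_{t\in\mathbb Z}\Ex\|y_t-y_{t-2^k}\|^2$.

Let $h=2^k\le t\le N$, and let $\tilde y_t$ be obtained from $y_t$ by resampling the last $h$ letters. The triples $(y_{t-2h},y_{t-h},y_t)$ and $(y_{t-2h},y_{t-h},\tilde y_t)$ have the same law, so
$$\Ex\|y_t-\tilde y_t\|^2\le4\,\Ex\|y_t-2y_{t-h}+y_{t-2h}\|^2.$$
Summing over $t$ and using the parallelogram identity, we get
$$4^{-k}\sum_{t=h}^N\Ex\|y_t-\tilde y_t\|^2\le16\,(Q_k-Q_{k+1}).$$
The left hand side equals $2(N+1)4^{-k}\langle f,(1-P_k)f\rangle$, while $Q_0=2(N+1)\langle f,(1-P)f\rangle$. It remains to sum over $k$.
\end{proof}

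\begin{proof}[Proof of Theorem \ref{thm:coarse}]
Suppose that $\Hh$ has a coarse embedding into a Hilbert space. By density so does $\E^p$. As $\E^p$ is geodesic, the upper modulus can be taken affine. Composing with $\Phi$, we obtain maps $F$ on $T_N^M$ with
$$\alpha(D(a,b))\le\|F(a)-F(b)\|\le L\,(D(a,b)+1),$$
where $L$ and the nondecreasing unbounded function $\alpha$ do not depend on $N$ or $M$.

On $L^2(\pi^{\otimes M})$, let $A$ be the sum of the copies of $1-P$ acting in the $M$ coordinates. Define $A_k$ in the same way from $1-P_k$. Lemma \ref{lem:markov} gives $\sum_k4^{-k}A_k\le16A$. Let $A'$ be any of these operators. If $Y$ has law $\pi^{\otimes M}$ and $Z$ is obtained from $Y$ by the Markov kernel $e^{-sA'}$, then
\begin{equation}\label{eq:heat}
\Ex\|F(Y)-F(Z)\|^2=2\langle F,(1-e^{-sA'})F\rangle.
\end{equation}

Under $e^{-A}$, each coordinate makes a Poisson number of steps with mean one. So $\Ex D(Y,Z)^p$ is bounded in terms of $p$, and $\langle F,(1-e^{-A})F\rangle\le C_0$ with $C_0$ independent of $N,M$. Put $\tilde F:=e^{-A}F$. Both $(1-e^{-x})^2$ and $xe^{-2x}$ are at most $1-e^{-x}$ for $x\ge0$, so
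$$\|F-\tilde F\|^2\le C_0,\qquad\langle\tilde F,A\tilde F\rangle\le C_0.$$

Fix $R\ge1$, an integer $k_0$ with $2^{k_0}\ge R$, and an integer $K\ge R^p$. Take $N=2^{k_0+K}$. For $k_0\le k<k_0+K$, put $s_k:=(R/2^k)^p\le1$. Since $p\ge2$ we have $s_k\le R^p4^{-k}$, hence
$$\sum_ks_k\langle\tilde F,A_k\tilde F\rangle\le16R^pC_0.$$
One of these $K$ terms is therefore at most $16C_0$. For that $k$, using $0\le1-e^{-x}\le\min(1,x)$, we find
\begin{equation}\label{eq:small}
\langle F,(1-e^{-s_kA_k})F\rangle\le2\|F-\tilde F\|^2+2s_k\langle\tilde F,A_k\tilde F\rangle\le34\,C_0.
\end{equation}

On the other hand, $e^{-s_kA_k}$ applies $P_k$ to each coordinate independently, with probability $1-e^{-s_k}\ge s_k/2$. A $\pi$-random word has length at least $2^k$ with probability at least $1/2$. Then $P_k$ moves it by distance $2^{k+1}$ with probability $1/2$. So each coordinate satisfies
$$\Ex\rho(Y^i,Z^i)^p\ge\frac{s_k}8\,2^{(k+1)p}\ge\frac{R^p}2.$$
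By the law of large numbers, if $M$ is large then $D(Y,Z)\ge R/2$ with probability at least $1/2$, for each of the finitely many $k$. Now \eqref{eq:heat} and \eqref{eq:small} give $\alpha(R/2)^2\le136\,C_0$. This is false for large $R$.
\end{proof}

\section{Applications to geodesic stability}

In this section $d:=d_2$. We start with a remark on parallel rays. Let $\K\{\ell\}<\infty$, and suppose that $u_T\to u$ in $d$ as $T\to\infty$, with $\K(u_T)$ bounded above. Fix $t>0$, and let $w_T$ be the point at time $t/T$ on the geodesic from $u_T$ to $\ell_T$. By \eqref{eq:conv},
\begin{equation}\label{eq:par}
d(w_T,\ell^u_t)\le d(u_T,u)+\frac tT\,d(0,u)\to0.
\end{equation}
By convexity $\K(w_T)$ is bounded above, so $w_T$ and $\ell^u_t$ lie in $\F$. In particular, $\dot\ell(u)\in L^2(\mu_u)$ for every $u\in\F$.

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Let $s$ denote the infimum in the statement, and let $u\in\F$. By Theorem \ref{thm:log}, $\log_u$ extends by density to a $1$-Lipschitz map $\E^2\to L^2(\mu_u)$ that preserves the distance to $u$. Given $r\in\Ray^2$, let $\xi$ be the image of $r^u_1$ under this map. Then $\|\xi\|=|r|$, $\|\dot\ell^i(u)\|=|\ell^i|$, and
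$$d_2^c(\ell^i,r)\ge d\big((\ell^i)^u_1,r^u_1\big)\ge\|\dot\ell^i(u)-\xi\|.$$
Hence $\langle\ell^i,r\rangle\le\int_X\dot\ell^i(u)\,\xi\,d\mu_u$. Summing over $i$ and taking the infimum over $u$, we obtain $\sum_i\lambda_i\langle\ell^i,r\rangle\le s|r|$. If $s=0$, the constant ray gives equality. So assume that $s>0$.

\medskip\noindent\textbf{Step 1. A continuity path.} For $T>0$ put
$$B_T(v):=\frac1{2T}\sum_i\lambda_i\big(d(v,\ell^i_T)^2-T^2|\ell^i|^2-d(v,0)^2\big).$$
By the CAT(0) inequality, $T\mapsto d(v,\ell^i_T)^2-T^2|\ell^i|^2$ is convex. So $B_T(v)$ is nondecreasing in $T$, and the triangle inequality bounds it above. Its limit $B$ is convex along geodesics, because $B_T+d(\cdot,0)^2/2T$ is. Also $B_T(0)=B(0)=0$.

Fix $R>1$, and for $T>R$ put $G_T:=B_T+d(\cdot,0)^2/2R$. Up to a constant, $2R\,G_T$ is the barycenter functional of the points $\ell^i_T$ and $0$, with weights $R\lambda_i/T$ and $1-R/T$. Let $u_T$ be its minimizer. By \eqref{eq:var},
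\begin{equation}\label{eq:strong}
G_T(v)\ge G_T(u_T)+\frac{d(v,u_T)^2}{2R}.
\end{equation}
The minima $G_T(u_T)\le0$ are nondecreasing in $T$, so they converge. For $T'>T$, \eqref{eq:strong} gives $d(u_{T'},u_T)^2\le2R\,(G_{T'}(u_{T'})-G_T(u_T))$. Hence $u_T$ converges in $d$ to some $u^R$. Put $d_R:=d(0,u^R)$.

Taking $v=0$ in \eqref{eq:strong} gives $B_{T_0}(u_T)\le B_T(u_T)\le-d(0,u_T)^2/R$ for $T_0\le T$. Lemma \ref{lem:bar} gives $\K(u_T)\le R\kappa$, where $\kappa:=\max(0,\sum_i\lambda_i\K\{\ell^i\})$. Letting $T\to\infty$ and then $T_0\to\infty$, we get
\begin{equation}\label{eq:uR}
B(u^R)\le-d_R^2/R,\qquad\K(u^R)\le R\kappa.
\end{equation}

Let $w^i_T$ be the point at time $1/T$ on the geodesic from $u_T$ to $\ell^i_T$. Equation \eqref{eq:balance} for $u_T$ reads
$$R\sum_i\lambda_i\log_{u_T}w^i_T+\Big(1-\frac RT\Big)\log_{u_T}0=0.$$
By \eqref{eq:par} and Proposition \ref{prop:stable}(ii), we may pass to the limit in the $L^2$ norm of the left hand side. This gives
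$$R\sum_i\lambda_i\dot\ell^i(u^R)+\log_{u^R}0=0\qquad\mu_{u^R}\text{-almost everywhere.}$$
Taking norms, we conclude that $d_R\ge Rs$.

\medskip\noindent\textbf{Step 2. The destabilizing ray.} Let $\gamma^R_t$, $0\le t\le d_R$, be the geodesic from $0$ to $u^R$ with unit $d$-speed. Convexity, \eqref{eq:uR} and $d_R\ge Rs$ give
$$\K(\gamma^R_t)\le t\kappa/s,\qquad B(\gamma^R_t)\le-ts.$$
We use compactness at integer times, a diagonal argument, and \eqref{eq:conv} with $p=1$. Along a sequence $R\to\infty$, the $\gamma^R_t$ then converge in $d_1$, for every $t$, to the points $r_t$ of a ray.

A $d_1$-limit of a $d_2$-bounded sequence $v_k$ lies in $\E^2$. Indeed, by \eqref{eq:double} and the fundamental inequality of \cite{GZ07}, the decreasing sequence $(\sup_{j\ge k}v_j)^*$ has bounded $\E^2$ energy. So $r\in\Ray^2$, and $|r|\le1$ by Lemma \ref{lem:sigma}.

The inequality $B_T(\gamma^R_t)\le-ts$ says that
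$$\frac1{2T}\sum_i\lambda_i\big(d(\gamma^R_t,\ell^i_T)^2-T^2|\ell^i|^2\big)\le-ts+\frac{t^2}{2T}.$$
By lower semicontinuity the same holds for $r_t$. Letting $T\to\infty$, we get $B(r_t)\le-ts$, hence also $B_t(r_t)\le-ts$. Finally, by the definition of the chordal metric, $B_t(r_t)/t\to-\sum_i\lambda_i\langle\ell^i,r\rangle$ as $t\to\infty$. Thus $\sum_i\lambda_i\langle\ell^i,r\rangle\ge s$, which finishes the proof.
\end{proof}

We end with a numerical consequence for the Duistermaat--Heckman measures $\sigma(0,\ell^i_1)$ of the rays.

\begin{corollary}\label{cor:mix}
If the configuration in Theorem \ref{thm:stab} is semistable, then there are random variables $x_1,\dots,x_m$ with laws $\sigma(0,\ell^i_1)$ such that $\sum_i\lambda_ix_i=0$ almost surely.
\end{corollary}

\begin{proof}
Let $\ell$ be one of the rays and $u\in\F$. By Theorem \ref{thm:log}(i), $\sigma(u,\ell^u_t)$ is the law of $t\dot\ell(u)$, and $\sigma(0,\ell_t)$ is the law of $t\dot\ell(0)$. By Lemma \ref{lem:sigma}, their $W_2$ distance is at most $2d(0,u)$. Letting $t\to\infty$, we see that $\dot\ell(u)$ has law $\sigma(0,\ell_1)$ for every $u\in\F$. Now take a weak limit of the joint laws of $(\dot\ell^i(u))_i$ along a minimizing sequence in Theorem \ref{thm:stab}.
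\end{proof}

The corresponding statement for filtrations of a vector space is false. Three distinct lines in $\mathbb C^2$, each defining a filtration with jumps $\pm1$, form a semistable configuration with equal weights. But three random signs never add up to zero.

\end{document}
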